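\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dVol}{\operatorname{dVol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Kummer rigidity for K3 surfaces without Pesin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantat--Dupont and Filip--Tosatti proved that a K3 automorphism of positive entropy is a Kummer example whenever its measure of maximal entropy is absolutely continuous. We give a short proof, valid for all K3 surfaces. Iterates of small coordinate discs replace the stable and unstable manifolds, and a ball touching the support of the measure replaces the Hopf argument.
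\end{abstract}

\maketitle

\section{Introduction}

The topological entropy of an automorphism of a compact K\"ahler surface is the logarithm of its spectral radius on cohomology, by the theorems of Gromov \cite{Gr} and Yomdin \cite{Yo}. When the entropy is positive, exactly one invariant probability measure attains it \cite{Ca,DD}. For a hyperbolic affine map of a torus this is Haar measure, and so the measure of maximal entropy is absolutely continuous for \emph{Kummer examples}, which arise from such maps by taking finite quotients and resolving singularities.

Cantat and McMullen conjectured the converse. It was proved by Cantat--Dupont \cite{CD} for projective surfaces and by Filip--Tosatti \cite{FT2} for arbitrary K3 surfaces; see \cite{To} for a survey. Both proofs rest on the theory of non-uniformly hyperbolic systems. We show that for K3 surfaces this theory can be replaced by Lebesgue's differentiation theorem and one estimate for holomorphic discs.

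\subsection{Main statement}

\begin{theorem}\label{main}
Let $T$ be an automorphism of positive topological entropy of a K3 surface $X$, projective or not. Suppose that its measure of maximal entropy is absolutely continuous with respect to Lebesgue measure. Then $(X,T)$ is a Kummer example: $X$ is the minimal resolution of the quotient $A/G$ of a complex $2$-torus by a finite group, and $T$ is induced by an affine automorphism of $A$ normalizing $G$.

In suitable coordinates, $G$ is generated by $\diag(\zeta,\zeta^{-1})$, where $\zeta$ is a root of unity of order $2$, $3$, $4$ or $6$.
\end{theorem}

This is the main theorem of \cite{FT2}, with the word ``Kummer'' spelled out as in \cite[Definition 1.3]{CD}. One point needs care. It is asserted in \cite[\S3.2]{FT2}, and in the Classification Theorem of the arXiv version of \cite{CD}, that one can always take $G=\{\pm1\}$. That narrower assertion is false. In \S\ref{sec:example} we show that it holds exactly when the periodic curves of $T$ are pairwise disjoint, and we give an example with $|G|=3$.

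The analogous characterization of Latt\`es maps is due to Zdunik \cite{Zd} in dimension one and to Berteloot--Dupont \cite{BD}, building on work of Berteloot--Loeb, in general. Jang \cite{Ja} treats projective hyperk\"ahler manifolds, assuming that the measure of maximal entropy equals the volume.

\subsection{Proof outline}

Let $\mu$ be the measure of maximal entropy, $h$ the entropy and $\lambda=e^h$. Let $\eta$ be the sum of the two eigencurrents of $T$. There are three steps.
\begin{itemize}
\item \emph{Step 1} (\S\ref{sec:uniform}). The theorem holds if $\norm{DT^n}\geq c\lambda^{n/2}$ everywhere.
\item \emph{Step 2} (\S\ref{sec:discs}). A holomorphic disc of small $\eta$-mass has bounded derivative.
\item \emph{Step 3} (\S\ref{sec:general}). If $\mu$ is absolutely continuous, the inequality in Step 1 holds on the support of $\mu$, and this support is all of $X$.
\end{itemize}

Here is the idea of Step 3. A coordinate disc of radius $r$ centered at a typical point has $\eta$-mass $O(r^2)$. For $r\approx\lambda^{-n/2}$ its images under $T^{\pm n}$ still have small mass, so Step 2 makes them a normal family. Now take a long orbit segment along which the derivative is as large as the entropy predicts. Push one disc forward from the start of the segment, and pull another back from its end. The two cross near the middle at a definite angle. In the limit we get two transverse discs inside the support of $\mu$ through each of its points. No ball can touch such a set from outside.

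\medskip
\noindent{\bf Orbifolds.}
We measure lengths with a Ricci-flat metric on the orbifold obtained by contracting the periodic curves. The discs in Steps 2 and 3 avoid the singular points, so there the orbifold only supplies uniform bounds.

\medskip
\noindent{\bf Comparison with earlier proofs.}
The proofs in \cite{CD,FT2} construct Pesin's stable and unstable manifolds, relate the conditional measures of $\mu$ to slices of the eigencurrents, show that these slices are flat, and apply a reparametrization lemma to entire curves. They continue with laminations in \cite{CD}, and with absolute continuity of the foliations and the Hopf argument in \cite{FT2}. None of these steps appears here, nor does the Ledrappier--Young theory, the classification of invariant foliations, or the identity $\mu=\eta_+\wedge\eta_-$. From smooth ergodic theory we need only Ruelle's inequality. The geometric inputs, stated in \S\ref{sec:prelim}, are general facts that \cite{FT2} also starts from.

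Several ideas are borrowed. Step 1 is the argument of Filip--Tosatti \cite[\S3]{FT2}, under a different hypothesis, together with Ghys's argument \cite{Gh} for the holomorphy of invariant line fields. Step 2 is a local, quantitative form of the compactness property found in \cite{CD} from a result of Dinh--Sibony; its integration by parts adapts one in \cite[\S5]{FT2}. Rescaling iterates at the rate given by the Green current goes back to the Latt\`es case \cite{Ma,BD}, and is done along Pesin manifolds in \cite{CD}. The two estimates behind Lemma~\ref{lem:large} are also played against each other in \cite[\S6]{FT2}. The touching ball is familiar from the maximum principle \cite{Bo}. Our contribution is to work with coordinate discs and obtain their transversality from a single orbit segment, so that invariant manifolds are never needed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is an automorphism of a K3 surface $X$ with entropy $h=\log\lambda>0$. Fix a holomorphic $2$-form $\Omega$ for which $\dVol=\Omega\wedge\overline{\Omega}$ has mass one. Then $T^*\Omega$ is a multiple of $\Omega$ by a constant of modulus one. We write $\bD_r=\{|z|<r\}\subset\bC$ and $\bD=\bD_1$.

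\subsection{Currents and orbifolds}

By \cite{Ca,DS} there are closed positive $(1,1)$-currents $\eta_\pm$, with continuous local potentials and nef classes, such that
\[
T^*\eta_\pm=\lambda^{\pm1}\eta_\pm,\qquad [\eta_\pm]^2=0,\qquad [\eta_+]\cdot[\eta_-]=1 .
\]
Put $\eta=\eta_++\eta_-$. For a holomorphic disc $f$ in $X$, pulling back local potentials defines a positive measure $f^*\eta$, and
\begin{equation}\label{eq:mass}
(T^n\circ f)^*\eta\leq\lambda^{|n|}f^*\eta\qquad(n\in\bZ).
\end{equation}

Let $V$ be the union of the irreducible curves $C$ with $[\eta]\cdot C=0$. Since both $[\eta_\pm]$ are nef, this condition means $[\eta_+]\cdot C=[\eta_-]\cdot C=0$, so $V$ is $T$-invariant. We use the following general fact about a nef class of positive square on a K3 surface \cite[Theorem 1.3 and its proof]{FT1}. The set $V$ is a finite union of $(-2)$-curves, there is a map $\nu\colon X\to Y$ onto a normal surface that contracts exactly these curves, and $[\eta]=[\nu^*\beta]$ for a K\"ahler form $\beta$ on the analytic space $Y$.

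The singularities of $Y$ are thus rational double points, that is, quotients of a ball in $\bC^2$ by finite subgroups of $\mathrm{SU}(2)$ \cite{Du}, and $\nu$ is the minimal resolution. We identify the connected open set $X^\circ=X\setminus V$ with the regular locus of $Y$. Smoothness on $Y$ will mean smoothness in the uniformizing balls. A punctured ball in $\bC^2$ is simply connected, so by Hartogs' theorem $T^{\pm1}$ and $\Omega$ lift holomorphically to these charts.

In each such ball $\beta$ is semipositive, and positive away from the origin. Adding a small multiple of $\ddbar$ of a cutoff of $|z|^2$ turns it into an orbifold K\"ahler form. Yau's theorem for orbifolds (\cite{Ya}, \cite[Theorem 4.1]{Cam}) then gives an orbifold K\"ahler form
\[
\omega=\beta+\ddbar u,\qquad u\in C^\infty(Y),\qquad \omega^2=2\dVol .
\]
\emph{All norms are taken with respect to $\omega$.} As $Y$ is compact, $\norm{DT^{\pm1}}$ and the curvature of $\omega$ are bounded on $X^\circ$. The cohomologous currents $\eta$ and $\nu^*\beta$ on $X$ both have continuous potentials, so
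\begin{equation}\label{eq:potential}
\eta=\omega+\ddbar\vp\quad\text{on }X^\circ,\qquad\text{with $\vp$ continuous and bounded.}
\end{equation}

Since $T$ preserves $\omega^2$, the two singular values of $D_xT^n$ have product one. In particular $\norm{D_xT^n}=\norm{D_{T^nx}T^{-n}}\geq1$. By Stokes' theorem the integral of $\omega\wedge(T^n)^*\omega$ equals $[\eta]\cdot(T^n)^*[\eta]$, which reads
\begin{equation}\label{eq:L2}
\int_{X^\circ}\left(\norm{DT^n}^2+\norm{DT^n}^{-2}\right)\dVol=\lambda^n+\lambda^{-n}.
\end{equation}

\subsection{The Lyapunov exponent}

The measure $\mu$ is ergodic and has entropy $h$ \cite{Ca,DD}. Suppose it is absolutely continuous. Then $\mu(V)=0$. The density of $\mu$ with respect to $\dVol$ is $T$-invariant, hence constant $\mu$-almost everywhere, so
\begin{equation}\label{eq:density}
\mu\leq M\dVol\qquad\text{for some constant }M.
\end{equation}
By the subadditive ergodic theorem, $\frac1n\log\norm{D_xT^n}$ converges $\mu$-almost everywhere to $\chi=\inf_n\frac1n\int\log\norm{DT^n}\,d\mu$. A smooth metric on $X$ gives the same limit, because almost every orbit returns infinitely often to some compact subset of $X^\circ$, where the two metrics are comparable. So the real Lyapunov exponents of $\mu$ are $\chi,\chi,-\chi,-\chi$. Ruelle's inequality \cite{Ru} bounds the entropy by the sum of the positive exponents. Hence $h\leq2\chi$, that is,
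\begin{equation}\label{eq:ruelle}
\int\log\norm{DT^n}\,d\mu\geq\frac{nh}{2}\qquad(n\geq1).
\end{equation}

\section{The case of uniform growth}\label{sec:uniform}

This section follows \cite[\S3]{FT2}. It makes no reference to $\mu$.

\subsection{Flatness of the metric}

\begin{proposition}\label{prop:uniform}
Suppose that there is $c>0$ with $\norm{D_xT^n}\geq c\lambda^{n/2}$ for all $x\in X^\circ$ and $n\geq1$. Then $\omega$ is flat, and the conclusion of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}[Proof of flatness]
The sequence $I_n=\int\log\norm{DT^n}^2\dVol$ is subadditive, so $kI_n\geq I_{kn}\geq knh+2\log c$ for all $k$. Thus $I_n\geq nh$. By \eqref{eq:L2} and Jensen's inequality,
\[
\cosh(nh)=\int\cosh\left(\log\norm{DT^n}^2\right)\dVol\geq\cosh I_n\geq\cosh(nh).
\]
Strict convexity and continuity force $\norm{DT^n}=\lambda^{n/2}$ everywhere.

The eigenvalues of $T^*\omega$ with respect to $\omega$ are therefore $\lambda^{\pm1}$. The corresponding eigenlines $E^\pm$ are orthogonal and smooth on $Y$. A vector stretched by the factor $\lambda$ under $DT^2$ must be stretched maximally at both steps, so it and its image lie in $E^+$. Hence $E^+$ is invariant. So is $E^-$, because $DT$ sends $E^+$ and $E^-$ to orthogonal lines.

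For a tangent vector $v$ and a smooth local section $s$ of $E^+$, let $\sigma(v,s)$ be the $E^-$-component of $\overline{\partial}_{\bar v}s$. This defines a tensor that is smooth on $Y$, hence bounded, and that commutes with $DT$. Therefore
\[
\lambda^{n/2}|\sigma(v,s)|=|\sigma(DT^{-n}v,DT^{-n}s)|\leq C\cdot\lambda^{n/2}|v|\cdot\lambda^{-n/2}|s|
\]
for all $n\geq1$, and $\sigma=0$. This says that $E^+$ is holomorphic. Exchanging $T$ and $T^{-1}$, so is $E^-$.

Local first integrals of these two line fields give holomorphic coordinates in which
\[
\omega=a_1\,i\,dz_1\wedge d\bar z_1+a_2\,i\,dz_2\wedge d\bar z_2 .
\]
Since $d\omega=0$, each $a_j$ depends only on $z_j$. Since $\omega^2=2\Omega\wedge\overline\Omega$, the function $\log a_1+\log a_2$ is pluriharmonic. So each $\log a_j$ is harmonic, and $\omega$ is locally a product of two flat metrics.
\end{proof}

\subsection{Recovering the torus}

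\begin{proof}[End of the proof of Proposition~\ref{prop:uniform}]
A compact flat Riemannian orbifold is the quotient of Euclidean space by a discrete cocompact group of isometries (\cite[\S13.3]{Th}, \cite[Chapter III.$\mathcal G$]{BH}). The complex structure is parallel, so $Y=\bC^2/\Gamma$ with $\Gamma\subset\mathrm U(2)\ltimes\bC^2$. By Bieberbach's theorem the translations in $\Gamma$ form a lattice $\Lambda$ of finite index. Put $A=\bC^2/\Lambda$ and $G=\Gamma/\Lambda$, so that $Y=A/G$.

The preimage $F\subset\bC^2$ of the singular set is discrete, so $\bC^2\setminus F$ is the universal cover of $X^\circ$. Hence $T$ lifts to an automorphism of $\bC^2\setminus F$ normalizing $\Gamma$. Its derivative is bounded, so it extends across $F$ and is constant by Liouville's theorem. The lift is thus affine. It normalizes $\Lambda$, and so it descends to $A$.

It follows that $E^\pm$ lift to constant line fields. The lift of $\Omega$ has constant norm, so it is constant too. The linear parts of $\Gamma$ preserve these objects and therefore form a cyclic group, generated by some $\diag(\zeta,\zeta^{-1})$. We have $\zeta\neq1$ because $X$ is not a torus. So a generator of $G$ has a fixed point, which we take as origin. Its trace $2(\zeta+\zeta^{-1})$ on $\Lambda$ is an integer, so $\zeta$ has order $2$, $3$, $4$ or $6$.
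\end{proof}

\section{Discs of small mass}\label{sec:discs}

\subsection{The derivative estimate}

\begin{proposition}\label{prop:discs}
There are $\ve,C_0>0$ such that every holomorphic map $f\colon\bD\to X^\circ$ with $\int_\bD f^*\eta\leq\ve$ satisfies $|f'|\leq C_0$ on $\bD_{1/2}$.
\end{proposition}

We first recall the corresponding statement for area, with its usual proof by Heinz's trick (see \cite[\S4.3]{MS}). Completeness of the target plays no role.

\begin{lemma}\label{lem:area}
There is $\ve>0$ such that, if $f\colon\bD\to X^\circ$ is holomorphic, $0<r<1$ and $\int_{\bD_r}f^*\omega\leq2\ve$, then $|f'(0)|\leq2/r$.
\end{lemma}

\begin{proof}
Let $w=|f'|^2$, the density of $f^*\omega$. Where $w>0$, the Gauss curvature $-(\Delta\log w)/2w$ is at most the holomorphic sectional curvature of $\omega$, which is bounded. Hence $\Delta w\geq-aw^2$ for some $a\geq1$ independent of $f$. This also holds at the zeros of $w$, which are minima. Take $\ve=\pi/(20a)$, and suppose that $w(0)>4/r^2$.

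Let $z_0$ maximize $(r-|z|)^2w(z)$ on $\overline{\bD}_r$, and put $s=w(z_0)^{-1/2}$. Then $s<(r-|z_0|)/2$. So $W(z)=s^2w(z_0+sz)$ satisfies $W(0)=1$, $W\leq4$ and $\Delta W\geq-16a$ on $\bD$. The mean value inequality for the subharmonic function $W+4a|z|^2$ on $\bD_t$, with $t^2=1/(4a)$, gives
\[
\int_{\bD_r}f^*\omega\geq\int_{\bD_t}W\geq\pi t^2(1-2at^2)=\frac{\pi}{8a}>2\ve,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discs}]
Take $\ve$ from the lemma. Fix a smooth $\psi\colon\bR\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $0<r<1$ let
\[
\theta_r(z)=\psi\left(\frac{\log|z|}{\log r}\right).
\]
This function has compact support in $\bD$, equals $1$ on $\bD_r$, and satisfies $\norm{\Delta\theta_r}_{L^1}=2\pi\norm{\psi''}_{L^1}/|\log r|$. By \eqref{eq:potential},
\[
\int_{\bD_r}f^*\omega\leq\int\theta_r\,f^*\eta-\int(\vp\circ f)\,\ddbar\theta_r\leq\ve+\frac{\pi\norm{\vp}_\infty\norm{\psi''}_{L^1}}{|\log r|}.
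\]
Choose $r$, independently of $f$, so that the last term is at most $\ve$. The lemma gives $|f'(0)|\leq2/r$. Applying this to $z\mapsto f(z_0+z/2)$ for $z_0\in\bD_{1/2}$ proves the proposition with $C_0=4/r$.
\end{proof}

\section{The general case}\label{sec:general}

Assume now that $\mu$ is absolutely continuous. Let $K\subset X$ be its support, a closed $T$-invariant set. With $M$ as in \eqref{eq:density}, put $\delta=1/(6M)$.

\subsection{Orbit segments with large derivative}

\begin{lemma}\label{lem:large}
For every $N\geq1$, the set
\[
B_N=\left\{x\in X^\circ:\norm{D_xT^N}\geq e^{-1}\lambda^{N/2}\right\}
\]
has measure $\mu(B_N)\geq3\delta$.
\end{lemma}

\begin{proof}
Let $w=\lambda^{-N/2}\norm{DT^N}$. Then $\int\log w\,d\mu\geq0$ by \eqref{eq:ruelle}, and $\int w^2d\mu\leq2M$ by \eqref{eq:L2} and \eqref{eq:density}. The function $1+\log w$ is negative off $B_N$ and is at most $w$ everywhere. So
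\[
1\leq\int(1+\log w)\,d\mu\leq\int_{B_N}w\,d\mu\leq\bigl(2M\mu(B_N)\bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Coordinate discs}

Let $\ve$ and $C_0$ be as in Proposition~\ref{prop:discs}.

\begin{lemma}\label{lem:good}
There are a set $P\subset X^\circ$ with $\mu(P)>1-\delta$ and, for each $x\in P$, two holomorphic discs $\gamma_{x,1},\gamma_{x,2}\colon\bD\to X^\circ$ with $\gamma_{x,j}(0)=x$, such that:
\begin{enumerate}
\item[(i)] the vectors $v_j(x)=\gamma_{x,j}'(0)$ form a frame, which stays in a compact subset of the frame bundle of $X^\circ$;
\item[(ii)] $\int_{\bD_r}\gamma_{x,j}^*\eta\leq\ve r^2$ for $0<r\leq1$;
\item[(iii)] the proportion of the area of $\bD_r$ that $\gamma_{x,j}$ maps outside $K$ tends to $0$ as $r\to0$, uniformly in $x\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many disjoint compact sets, each inside a coordinate chart of $X^\circ$, whose union $Q$ has $\mu(Q)>1-\delta/2$. For $x\in Q$ define, in the corresponding chart,
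\[
\gamma_{x,1}(z)=x+(\rho z,0),\qquad\gamma_{x,2}(z)=x+(0,\rho z),
\]
where $\rho>0$ is so small that all the closed discs stay in their charts. Then (i) holds.

On each complex line parallel to an axis, $\eta$ restricts to a locally finite measure. Apply Lebesgue's differentiation theorem on each line, and then Fubini's theorem. We find that for Lebesgue-almost every $x\in Q\cap K$ and for $j=1,2$, the quantity
\[
H_j(x)=\sup_{0<r\leq1}\frac1{r^2}\int_{\bD_r}\gamma_{x,j}^*\eta
\]
is finite, and $0$ is a density point of $\gamma_{x,j}^{-1}(K)$. (The function $H_j$ is measurable: it is lower semicontinuous because $\eta$ has continuous potentials.) By absolute continuity both properties hold for $\mu$-almost every $x\in Q$.

By Egorov's theorem there is $P\subset Q$, with $\mu(P)>1-\delta$, on which $H_1,H_2$ are bounded and (iii) holds. Replacing $\rho$ by $t\rho$, with $0<t<1$, preserves (i) and (iii) and multiplies the bound on $H_j$ by $t^2$. For small $t$ we get (ii).
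\end{proof}

For $x\in P$, $j\in\{1,2\}$ and $n\in\bZ$, define
\[
f_{x,j,n}\colon\bD\to X^\circ,\qquad f_{x,j,n}(z)=T^n\bigl(\gamma_{x,j}(\lambda^{-|n|/2}z)\bigr).
\]
By \eqref{eq:mass} and (ii), this disc has $\eta$-mass at most $\ve$. So Proposition~\ref{prop:discs} gives
\begin{equation}\label{eq:lipschitz}
|f_{x,j,n}'|\leq C_0\quad\text{on }\bD_{1/2}.
\end{equation}
Evaluating at $z=0$ and using (i), we get a constant $C_1$ with
\begin{equation}\label{eq:upper}
\norm{D_xT^n}\leq C_1\lambda^{|n|/2}\qquad(x\in P,\ n\in\bZ).
\end{equation}
Since $\Omega$ is nondegenerate, (i) also gives $b>0$ such that, for all $x,x'\in P$ and every complex linear map $\Phi$ from the tangent space at $x$ to that at $x'$,
\begin{equation}\label{eq:frames}
\max_{j,j'}\left|\Omega\bigl(\Phi v_j(x),v_{j'}(x')\bigr)\right|\geq b\norm{\Phi}.
\end{equation}

\subsection{Transverse discs in the support}

\begin{proposition}\label{prop:cross}
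There is $c>0$ such that, for every $p\in K\cap X^\circ$:
\begin{enumerate}
\item[(a)] $\norm{D_pT^k}\geq c\lambda^{k/2}$ for all $k\geq1$;
\item[(b)] there are holomorphic maps $f,g$ from a small disc into $K$, with $f(0)=g(0)=p$, such that $f'(0)$ and $g'(0)$ are linearly independent over $\bC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\ell\geq1$, and let $U\subset X^\circ$ be the ball of radius $1/\ell$ about $p$. Since $\mu(U)>0$, ergodicity gives $q$ such that $U'=U\cup T^{-1}U\cup\dots\cup T^{-q}U$ has $\mu(U')>1-\delta$. Put $N=2\ell+q$. By Lemmas~\ref{lem:large} and~\ref{lem:good}, the set
\[
B_N\cap P\cap T^{-N}P\cap T^{-\ell}U'
\]
has positive measure. Choose a point $x$ in it. We can then write $N=m+n$, with $m,n\geq\ell$, so that
\[
x\in P\cap B_N,\qquad y:=T^mx\in U,\qquad x':=T^Nx\in P.
\]
These data depend on $\ell$. As $\ell\to\infty$ we have $y\to p$ and $m,n\to\infty$.

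(a) For $k\leq\ell$, cut the orbit segment at $y$ and at $T^ky$. The derivative along the last piece has the same norm as its inverse, so \eqref{eq:upper} gives
\[
e^{-1}\lambda^{N/2}\leq\norm{D_xT^m}\,\norm{D_yT^k}\,\norm{D_{x'}T^{k-n}}\leq C_1^2\lambda^{(N-k)/2}\norm{D_yT^k}.
\]
Letting $\ell\to\infty$ proves (a) with $c=e^{-1}C_1^{-2}$.

(b) Choose $j,j'$ attaining the maximum in \eqref{eq:frames} for $\Phi=D_xT^N$, and put
\[
f_\ell=f_{x,j,m},\qquad g_\ell=f_{x',j',-n}.
\]
Both discs are centered at $y$. Since $T^n$ preserves $|\Omega|$,
\begin{equation}\label{eq:angle}
\left|\Omega\bigl(f_\ell'(0),g_\ell'(0)\bigr)\right|=\lambda^{-N/2}\left|\Omega\bigl(D_xT^Nv_j(x),v_{j'}(x')\bigr)\right|\geq e^{-1}b .
\end{equation}
By \eqref{eq:lipschitz} there is $s>0$ such that, for large $\ell$, both maps send $\bD_s$ into a fixed closed coordinate ball in $X^\circ$ about $p$. By Montel's theorem they converge locally uniformly on $\bD_s$, along a subsequence, to maps $f,g$ with $f(0)=g(0)=p$. The vectors $f'(0),g'(0)$ are independent by \eqref{eq:angle}.

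Finally, $K$ is $T$-invariant and $m\to\infty$, so by Lemma~\ref{lem:good}(iii) the area of $\{z\in\bD:f_\ell(z)\notin K\}$ tends to $0$. If $f(z_0)$ were outside the closed set $K$, then infinitely many $f_\ell$ would map a fixed neighborhood of $z_0$ outside $K$, which is impossible. So $f$ takes values in $K$, and likewise $g$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that $X^\circ\subset K$. If not, the nonempty closed subset $K\cap X^\circ$ of the connected manifold $X^\circ$ has a boundary point. Work in a coordinate ball centered there, and choose $p_0\notin K$ so near the center that the Euclidean distance from $p_0$ to $K$ is attained at an interior point $p\in K$.

Take $f,g$ from Proposition~\ref{prop:cross}(b). The functions $|f-p_0|^2$ and $|g-p_0|^2$ have local minima at $0$. So $p-p_0$ is orthogonal to both complex lines $\bC f'(0)$ and $\bC g'(0)$. These span $\bC^2$, so $p_0=p\in K$, a contradiction.

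Thus Proposition~\ref{prop:cross}(a) holds at every point of $X^\circ$, and Proposition~\ref{prop:uniform} finishes the proof.
\end{proof}

\section{The order of the group}\label{sec:example}

This section is not needed for the proof. It shows that the conclusion of Theorem~\ref{main} cannot be narrowed to $G=\{\pm1\}$.

\subsection{Periodic curves}

Suppose that $T$ has positive entropy and is induced by an affine map $L$ of a torus $A$, with $X$ the minimal resolution of $A/G$. The eigenvalues of the linear part of $L$ satisfy $|\alpha_1|>1>|\alpha_2|$. In eigencoordinates, $L$ multiplies $i\,dz_j\wedge d\bar z_j$ by $|\alpha_j|^2\neq1$, so these two forms have zero integral over any periodic curve. Their sum is K\"ahler, so $L$ has no periodic curves. Hence the periodic curves of $T$ are exactly the exceptional curves of $X\to A/G$.

If $G=\{\pm1\}$, these are $16$ disjoint curves. For the other groups in Theorem~\ref{main}, the origin gives a singularity of type $A_{|G|-1}$, and some of the curves meet.

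\subsection{An example of order three}

Let $A=(\bC/\bZ[i])^2$ and
\[
R=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad L=I+iR=\begin{pmatrix}1&-i\\i&1-i\end{pmatrix}.
\]
The matrix $R$ has order $3$, determinant $1$ and nine fixed points on $A$. The minimal resolution $X$ of $A/\langle R\rangle$ is therefore a K3 surface, with $18$ exceptional curves over nine singularities of type $A_2$. Since $L$ commutes with $R$ and $\det L=-i$ is a unit, $L$ induces an automorphism $T$ of $X$.

The eigenvalues of $L$ have squared moduli $2\pm\sqrt3$. The action of $T$ on $H^2(X,\bR)$ is the sum of the action of $L$ on the $R$-invariant classes and a permutation of the exceptional curves, so $h=\log(2+\sqrt3)$. This is also the entropy of Haar measure for $L$, and hence of its three-to-one quotient $\dVol$ for $T$. Thus $\mu=\dVol$. But $T$ has $18$ periodic curves, so it does not come from any torus by way of the group $\{\pm1\}$.

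\end{document}
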